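\documentclass[12pt]{article}
\title{The circular beta ensemble at complex temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\bibpunct[ ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sineb}{\operatorname{Sine}_{\beta}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the local law of the circular beta ensemble converges in total variation for every complex $\beta$ with positive real part. It follows that all bounded local statistics and all correlation functions of the $\Sineb$ process are holomorphic in the right half-plane. We show that the law cannot be continued any further, and we express the correlations for general $\beta$ as a convergent series in those for even $\beta$. The method also shows that the Tracy--Widom distribution is holomorphic in $\beta$.
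\end{abstract}

\section{Introduction}

The circular beta ensemble of size $n$ is the distribution
\begin{equation}\label{cbe}
P_{\beta,n}(d\theta)=\frac1{Z_{\beta,n}}\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta\prod_{j=1}^n\frac{d\theta_j}{2\pi},
\qquad Z_{\beta,n}=\frac{\Gamma(1+\beta n/2)}{\Gamma(1+\beta/2)^n},
\end{equation}
on $[0,2\pi)^n$. For $\beta>0$ the periodic set $\Lambda_n=\{n\theta_1,\dots,n\theta_n\}+2\pi n\ZZ$ converges in law to the $\Sineb$ process, the one-dimensional log-gas at inverse temperature $\beta$.

Formula \eqref{cbe} defines a complex measure of total mass one for every $\beta$ in the half-plane $\Cp=\{\Re\beta>0\}$. If $\beta$ is not real, then its total variation grows exponentially with $n$. Our main result shows that this growth cancels in every bounded window, and that the thermodynamic limit exists on all of $\Cp$.

For a bounded interval $I$ let $P^I_{\beta,n}$ be the law of $\Lambda_n\cap I$ under \eqref{cbe}. It is a complex measure on the finite subsets of $I$. Let $\rho_{k,n}(\beta;x)$, $x\in(-\pi n,\pi n)^k$, be the $k$-point correlation function of $\Lambda_n$.

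\begin{theorem}\label{thm:main}
For every bounded interval $I$ the measures $P^I_{\beta,n}$ converge in total variation as $n\to\infty$, uniformly for $\beta$ in compact subsets of $\Cp$. The limit $P^I_\beta$ is a holomorphic function on $\Cp$ with values in the Banach space of complex measures. For $\beta>0$ it is the law of $\Sineb\cap I$.

For every $k\ge1$ the functions $\rho_{k,n}(\beta;x)$ converge to a limit $\rho_k(\beta;x)$, uniformly on compact subsets of $\Cp\times\R^k$.
\end{theorem}

Thus no bounded local observable of the log-gas has a singularity at any temperature.

\begin{corollary}\label{cor}
Let $F$ be a bounded measurable function of the points in a bounded interval $I$. Then $\beta\mapsto EF(\Sineb)$ extends holomorphically to $\Cp$. So does the $k$-point correlation function of $\Sineb$, for every $k$ and at every $x\in\R^k$.

For $\beta,\beta'$ in a compact subset of $(0,\infty)$, the processes $\Sineb$ and $\operatorname{Sine}_{\beta'}$ can be coupled so that they coincide on $I$ with probability at least $1-C|\beta-\beta'|$.
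\end{corollary}

The corollary covers, for example, gap probabilities and the joint law of the numbers of points in several intervals. The closest earlier result is due to \cite{LQVV}, who proved that the pair correlation function at nonzero separation extends to $\Cp$. To our knowledge, convergence of the finite ensembles at nonreal $\beta$ is new even for $k=2$.

The half-plane is the exact domain of holomorphy.

\begin{theorem}\label{thm:boundary}
If $I$ has positive length, then the measure-valued function $\beta\mapsto P^I_\beta$ has no holomorphic continuation to a neighborhood of any point of the imaginary axis.
\end{theorem}

For even integers $\beta$, all correlation functions are given by the exact formulas of \cite{For92}, see Chapter 13 of \cite{ForBook}. These formulas determine the correlations for every $\beta$.

\begin{theorem}\label{thm:even}
Let $I_1,\dots,I_k$ be bounded intervals, and let $\mu(\beta)$ be the integral of $\rho_k(\beta;\cdot)$ over $I_1\times\dots\times I_k$. Then for all $\beta\in\Cp$
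\begin{equation}\label{newton}
\mu(\beta)=\sum_{r=0}^\infty\binom{\beta/2-1}{r}\sum_{j=0}^r(-1)^{r-j}\binom rj\Big(\frac{\beta}{2j+2}\Big)^{6k+4}\mu(2j+2),
\end{equation}
and the series in $r$ converges absolutely.
\end{theorem}

The method also applies at the soft edge. Let $\mathcal N(\lambda)$ be the number of eigenvalues at most $\lambda$ of the stochastic Airy operator $-\partial_x^2+x+\frac2{\sqrt\beta}B'(x)$ on $[0,\infty)$ with the Dirichlet boundary condition. The Tracy--Widom distribution is the law of the negative of its lowest eigenvalue.

\begin{theorem}\label{thm:edge}
For all $\lambda_1,\dots,\lambda_r\in\R$ and $A\subset\ZZ^r$, the probability that $(\mathcal N(\lambda_1),\dots,\mathcal N(\lambda_r))\in A$ extends holomorphically to $\beta\in\Cp$. In particular, so does the Tracy--Widom distribution function at every point.
\end{theorem}

At the edge we treat only these finite dimensional laws, and we do not study the finite ensembles at nonreal $\beta$.

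\subsection*{Structure of the paper}

The points of $\Lambda_n$ are counted by phase functions, which are moved by a random walk on the isometry group of the hyperbolic plane (Section \ref{s:phase}). For nonreal $\beta$ each step of the walk multiplies the total variation by $|\beta|/\Re\beta$.

The main idea is to let the walk act on functions of finite Dirichlet energy, where the action is unitary up to a small triangular term. In a unitary representation the complex step law acts as a contraction on rotation invariant vectors (Section \ref{s:sph}). The energy it dissipates absorbs the triangular term (Section \ref{s:step}). The argument survives tensor powers, so it handles any number of phases at once.

If the counting function is smoothed at scale $\eps$, this bounds its moments by powers of $\log(1/\eps)$ (Section \ref{s:path}). For real $\beta$ the smoothing error is a power of $\eps$. Interpolation between the two estimates gives moment bounds that are uniform in $n$ (Section \ref{s:mom}).

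Section \ref{s:dens} uses the Gibbs structure of \eqref{cbe} to turn these into pointwise bounds on densities. Theorems \ref{thm:main}, \ref{thm:boundary} and \ref{thm:even} are proved in Section \ref{s:proof}, and Theorem \ref{thm:edge} in Section \ref{s:edge}. Two computations are postponed to the Appendix.

\subsection*{Historical background}

\cite{Dyson} introduced the log-gas \eqref{cbe} and observed that the formula for $Z_{\beta,n}$ gives an analytic free energy. This does not control local observables, and the classical expansions of statistical mechanics do not apply to the logarithmic interaction.

\cite{KN} found a matrix model for \eqref{cbe} with independent parameters, and \cite{KS} used its phase functions to construct the limit for all $\beta>0$. \cite{Nakano} and \cite{VV17} identified it with the bulk limit of \cite{VV09}. Our starting point is \cite{VV20}. That paper couples the hyperbolic random walk to hyperbolic Brownian motion, deduces a rate of convergence for the associated operators, and gives a modulus of continuity in $\beta$ for the limit.

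\cite{Ha} extended the exact formula for the pair correlation to rational $\beta$, and \cite{FJM} computed first order perturbations around $\beta=2$ and $4$. \cite{QV} proved that the pair correlation is continuous in $\beta$. \cite{AN} obtained all correlation functions for real $\beta$ as limits of those of \eqref{cbe}. \cite{Assiotis} showed that the leading decay of the pair correlation changes its form at $\beta=2$, and found its amplitude by continuation from even $\beta$. By Corollary \ref{cor}, this transition cannot be seen in a bounded window.

\cite{LQVV} combine an energy estimate for complex $\beta$ with a decay estimate for real $\beta$ through the two-constants theorem. We take this way of interpolating from them. Their energy estimate comes from Hardy's inequality for the Fourier coefficients of a single phase difference. Ours comes from conformal invariance.

\section{Phase functions and interpolation}\label{s:phase}

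\subsection{Phase functions}

For $\Re s>0$ let $m_s$ be the complex measure on the unit disk with density $\frac s\pi(1-|\gamma|^2)^{s-1}$. It is rotation invariant, has total mass one, and satisfies
\begin{equation}\label{absm}
|m_s|=q\,m_{\Re s},\qquad q=|s|/\Re s.
\end{equation}
For real $s$ the variable $-\log(1-|\gamma|^2)$ is exponential with mean $1/s$ under $m_s$. The function
\[
g_\gamma(\theta)=\theta+2\Im\log(1+\gamma e^{-i\theta})
\]
is an increasing lift to $\R$ of the M\"obius map $w\mapsto(w+\gamma)/(1+\bar\gamma w)$ of the unit circle.

\begin{theorem}[\cite{KN}]\label{thm:KN}
Let $\beta>0$. Let $\Theta$ be uniform on $[0,2\pi)$ and let $\gamma_j$ have law $m_{\beta j/2}$ for $1\le j<n$, all independent. Set
\begin{equation}\label{rec}
\psi_1(x)=\Theta+x/n,\qquad \psi_{j+1}(x)=g_{\gamma_j}(\psi_j(x))+x/n.
\end{equation}
Then $\{x:\psi_n(x)\in2\pi\ZZ\}$ has the law of $\Lambda_n$.
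\end{theorem}

The original statement is that the measure with Verblunsky coefficients $\gamma_{n-1},\dots,\gamma_1,e^{i\Theta}$ is supported on a circular beta ensemble. If $f$ is its Schur function, then the support is the set where $zf(z)=1$. The Schur algorithm gives $zf(z)=e^{i\psi_n(x)}$ at $z=e^{ix/n}$, see \cite{Simon}.

Each $\psi_j$ is increasing in $x$, so the number of points in an interval $(x,x']$ is
\begin{equation}\label{count}
N(x,x']=\lfloor\psi_n(x')/2\pi\rfloor-\lfloor\psi_n(x)/2\pi\rfloor.
\end{equation}
For real $\beta$ we use two consequences of rotation invariance, familiar from \cite{KS}.
\begin{itemize}
\item[(R1)] We have $Eg_{\gamma_j}(\theta)=\theta$. Since $g_\gamma$ is increasing, it follows that $E|g_{\gamma_j}(\theta)-g_{\gamma_j}(\theta')|=|\theta-\theta'|$.
\item[(R2)] Adding $t$ to $\Theta$ and multiplying every $\gamma_j$ by $e^{it}$ adds $t$ to all phases. Up to a common multiple of $2\pi$, this does not change their joint law.
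\end{itemize}

\subsection{Interpolation}

Call an open disk \emph{admissible} if its center is real and its closure lies in $\Cp$. Every compact subset of $\Cp$ is contained in an admissible disk.

\begin{lemma}\label{lem:two}
Let $f$ be holomorphic in a disk with real center $c$ and radius $R$. If $|f|\le A$ in the disk and $|f|\le A'$ on its real diameter, then
\[
|f(\beta)|\le A^{1-\alpha}(A')^\alpha\qquad\text{for }\quad 0\le\alpha\le\tfrac12\big(1-|\beta-c|/R\big).
\]
\end{lemma}

\begin{proof}
We may assume $A'\le A$. Apply the two-constants theorem \citep{Ransford} in each half-disk. With $w=(\beta-c)/R$, the harmonic measure of the diameter is
\[
1-\tfrac2\pi\big|\arg\tfrac{1+w}{1-w}\big|\ge1-\tfrac4\pi\arctan|w|\ge\tfrac12(1-|w|).\qedhere
\]
\end{proof}

From now on $L\ge1$ is fixed and $n\ge L$. The letters $c,C$ denote positive constants that may change from line to line. They may depend on $L$ and on the stated range of $\beta$. Unless indicated, they do not depend on $n$, $k$, or the smoothing parameter $M$ introduced below.

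\section{Energy estimates}\label{s:energy}

Fix $0<\delta\le1$. Let $\cH$ be the Hilbert space of functions
\[
f(\theta)=a\theta+f_0(\theta)+c_0,\qquad f_0(\theta)=\sum_{p\ne0}c_pe^{ip\theta},
\]
with the norm
\[
\|f\|^2=\delta^{-2}|a|^2+\sum_{p\ne0}|p||c_p|^2+\delta^2|c_0|^2.
\]
The middle term is a multiple of the Dirichlet integral of $\hat f_0$, the harmonic extension of $f_0$ to the disk. Let a M\"obius automorphism of the disk act on $f_0$ by composition followed by removal of the mean, and let it leave $a$ and $c_0$ unchanged. By conformal invariance this action is unitary. We write $U_\gamma$ for the action of $w\mapsto(w+\gamma)/(1+\bar\gamma w)$, and $R_t$ for that of the rotation by $t$.

The recursion \eqref{rec} acts through the operators $C_\gamma f=f\circ g_\gamma$ and $S_tf=f(\cdot+t)$. The mean of $f_0\circ g_\gamma$ is $\hat f_0(\gamma)$, and $g_\gamma(\theta)-\theta$ has mean zero. Hence
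\begin{equation}\label{factor}
C_\gamma=(1+Q_\gamma)U_\gamma,\qquad (Q_\gamma f)(\theta)=a\,(g_\gamma(\theta)-\theta)-\hat f_0(-\gamma).
\end{equation}
The $p$th Fourier coefficient of $g_\gamma(\theta)-\theta$ has modulus $|\gamma|^{|p|}/|p|$. Using this for the first term of $Q_\gamma$, and the Cauchy--Schwarz inequality for the second, we get
\begin{equation}\label{Q}
\|Q_\gamma\|^2\le-2\delta^2\log(1-|\gamma|^2).
\end{equation}
By the mean value property $\int Q_\gamma\,m_s(d\gamma)=0$. We also have $S_tf=R_tf+ta$, and therefore
\begin{equation}\label{S}
\|S_t\|\le1+\delta^2|t|,\qquad R_tS_{t'}=S_{t'}R_t,\qquad R_tC_\gamma=C_{e^{-it}\gamma}R_t.
\end{equation}

\subsection{A bound on the spherical transform}\label{s:sph}

The positive definite spherical functions of the hyperbolic plane are the real-valued functions
\[
\chi_\zeta(\gamma)=\int_0^{2\pi}\Big(\frac{1-|\gamma|^2}{|1-\gamma e^{i\theta}|^2}\Big)^\zeta\frac{d\theta}{2\pi},\qquad \zeta\in\Sigma=[0,\tfrac12]\cup(\tfrac12+i\R).
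\]
Set $h_s(\zeta)=\int\chi_\zeta\,dm_s$. The following inequality is the source of the cancellation in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:sph}
Let $\sigma=\Re s>0$, $q=|s|/\sigma$ and $\zeta\in\Sigma$. Then $0<h_\sigma(\zeta)\le1$, and
\[
1-|h_s(\zeta)|^2\ge q^{-2}\,(1-h_\sigma(\zeta)).
\]
\end{lemma}

The proof uses an explicit formula for $h_s$ and is given in Section \ref{s:appsph}.

\subsection{Single step bound}\label{s:step}

Call a vector of $\cH^{\otimes k}$ \emph{invariant} if it is fixed by $R_t^{\otimes k}$ for all $t$. Let $\Pi$ be the orthogonal projection onto the invariant vectors. By \eqref{S} it commutes with the averaged step
\[
A_s=\int C_\gamma^{\otimes k}\,m_s(d\gamma).
\]

\begin{proposition}\label{prop:step}
Let $\sigma=\Re s>0$ and $q=|s|/\sigma$. If $k^2\delta^2\le\sigma$, then
\[
\|A_s\Pi\|\le1+Cq^4k^2\delta^2/\sigma
\]
with an absolute constant $C$.
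\end{proposition}

\begin{proof}
Let $v$ be an invariant unit vector. Put $v_\gamma=U_\gamma^{\otimes k}v$ and $\bar v=\int v_\gamma\,m_s(d\gamma)$. The matrix coefficient $\langle v_\gamma,v\rangle$ is a continuous radial positive definite function on the hyperbolic plane. By the Bochner--Godement theorem \citep[Chapters 6 and 7]{vanDijk} it equals $\int\chi_\zeta(\gamma)\,\nu(d\zeta)$ for a probability measure $\nu$ on $\Sigma$.

The inner product $\langle v_\gamma,v_{\gamma'}\rangle$ is the same function of the hyperbolic distance between $\gamma$ and $\gamma'$. By the product formula for spherical functions, its average over the rotations of $\gamma$ is $\int\chi_\zeta(\gamma)\chi_\zeta(\gamma')\,\nu(d\zeta)$. Thus $\|\bar v\|^2=\int|h_s|^2d\nu$. By Lemma \ref{lem:sph} we can write $\|\bar v\|^2=1-d^2$ with $d\ge0$, and
\begin{equation}\label{dissip}
\int\|v_\gamma-v\|^2\,m_\sigma(d\gamma)=2\int(1-h_\sigma)\,d\nu\le2q^2d^2.
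\end{equation}

Expand $(1+Q_\gamma)^{\otimes k}=1+Q'_\gamma+Q''_\gamma$, where $Q'_\gamma$ is the sum of the $k$ terms that are linear in $Q_\gamma$. Set $\kappa=k\delta/\sqrt\sigma\le1$. By \eqref{Q} we have $\|Q'_\gamma\|\le y$ and $\|Q''_\gamma\|\le y^2e^y$, where $y^2/(2\kappa^2)$ is a standard exponential variable under $m_\sigma$. Since $\int Q'_\gamma\,dm_s=0$, the factorization \eqref{factor} gives
\[
A_sv=\bar v+\int Q'_\gamma(v_\gamma-v)\,m_s(d\gamma)+\int Q''_\gamma v_\gamma\,m_s(d\gamma).
\]
From \eqref{absm}, \eqref{dissip} and the Cauchy--Schwarz inequality we obtain
\[
\|A_sv\|\le1-\tfrac12d^2+2q^2\kappa d+Cq\kappa^2\le1+2q^4\kappa^2+Cq\kappa^2.\qedhere
\]
\end{proof}

\subsection{Path bound}\label{s:path}

The integer part just fails to belong to $\cH$, and evaluation at a point just fails to be bounded on $\cH$. We smooth both. For an integer $M\ge1$ let $\eps=e^{-M}$ and
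\[
\phi(\theta)=\frac1\eps\int_0^\eps\Big\lfloor\frac{\theta+t}{2\pi}\Big\rfloor dt,\qquad \ell(f)=\frac1\eps\int_0^\eps f(t)\,dt.
\]
The function $\phi$ has slope $a=1/(2\pi)$. Averaging over $[0,\eps]$ multiplies the $p$th Fourier coefficient by a number of modulus at most $\min(1,2/|\eps p|)$, and $\sum_{p\ge1}p^{-1}\min(1,2/(\eps p))^2\le CM$. Hence
\begin{equation}\label{ends}
\|\phi\|\le C/\delta\quad\text{and}\quad\|\ell\|\le C/\delta\qquad\text{if }\delta\le M^{-1/2}.
\end{equation}

We also drop the first steps of the walk. Let $J=\lceil\eps n\rceil$, and let $T_x(\theta)$ be the value of $\psi_n(x)$ produced by \eqref{rec} from the starting value $\psi_J(x)=\theta+x/n$. Define
\[
F_M(x)=\frac1\eps\int_0^\eps\phi\big(T_x(V+t)\big)\,dt-\frac V{2\pi}.
\]
Let $E_\beta$ denote integration of $V$ against the uniform law on $[0,2\pi)$ and of each $\gamma_j$, $J\le j<n$, against $m_{\beta j/2}$. For fixed $n$ and $x$ the function $F_M(x)$ is bounded, so the moments below are holomorphic in $\beta\in\Cp$.

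\begin{proposition}\label{prop:path}
Fix $\beta_0>0$. For $\Re\beta\ge\beta_0$, $q=|\beta|/\Re\beta$ and $x_1,\dots,x_k\in[-L,L]$ we have
\[
\Big|E_\beta\prod_{i=1}^kF_M(x_i)\Big|\le(Cq^4k^2M)^k.
\]
\end{proposition}

\begin{proof}
We have $\phi\circ T_x=S_{x/n}C_{\gamma_J}S_{x/n}\cdots C_{\gamma_{n-1}}S_{x/n}\phi$. This function has slope $1/(2\pi)$, so $F_M(x)=\ell(R_V(\phi\circ T_x))$. The average of $R_V^{\otimes k}$ is $\Pi$. With $S=S_{x_1/n}\otimes\dots\otimes S_{x_k/n}$ and $s_j=\beta j/2$ this gives
\[
E_\beta\prod_{i=1}^kF_M(x_i)=\ell^{\otimes k}\big(\Pi\,SA_{s_J}S\cdots A_{s_{n-1}}S\,\phi^{\otimes k}\big).
\]
The projection $\Pi$ commutes with all factors. Choose $\delta=c/(q^2k\sqrt M)$ with $c^2=\min(1,\beta_0/2)$. Since $\sum_{j=J}^{n-1}1/j\le1+M$, Proposition \ref{prop:step} gives $\prod_j\|A_{s_j}\Pi\|\le C$. By \eqref{S} the factors $S$ contribute at most $e^{\delta^2kL}\le e^L$. By \eqref{ends}, $\ell^{\otimes k}$ and $\phi^{\otimes k}$ contribute at most $(C/\delta)^{2k}$.
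\end{proof}

\subsection{Moments of the counting function}\label{s:mom}

\begin{proposition}\label{prop:mom}
Fix $\beta_0>0$. For $\Re\beta\ge\beta_0$ and intervals $I_1,\dots,I_k\subset[-L,L]$ we have
\[
\Big|\int_{I_1\times\dots\times I_k}\rho_{k,n}(\beta;x)\,dx\Big|\le(Ck)^{4k}|\beta|^{6k+2}.
\]
\end{proposition}

\begin{proof}
Put $N_M(x,x']=F_M(x')-F_M(x)$ and $a_M(\beta)=E_\beta\prod_iN_M(I_i)$.

First let $\beta$ be real. By (R2) we may take $V=\psi_J(0)$ modulo $2\pi$, which defines all the $N_M$ on the probability space of Theorem \ref{thm:KN}. Replacing $V$ by $\psi_J(0)$ itself does not change $N_M$. The variable $\psi_J(x)-x/n-\psi_J(0)$ has the sign of $x$, and by (R1) its mean is $(J-1)x/n$. Since $\psi_n(x)=T_x(\psi_J(x)-x/n)$, another use of (R1) gives
\[
E\big|\psi_n(x)-T_x(\psi_J(0)+t)-t'\big|\le(L+2)\eps,\qquad t,t'\in[0,\eps],\quad|x|\le L.
\]
By (R2), the expected number of multiples of $2\pi$ between $\psi_n(x)$ and $T_x(\psi_J(0)+t)+t'$ is their expected distance divided by $2\pi$. From \eqref{count} we conclude that
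\begin{equation}\label{L1}
E|N(I_i)-N_M(I_i)|\le Ce^{-M}.
\end{equation}
For fixed $n$ these variables are bounded uniformly in $M$, so $a_M(\beta)\to E\prod_iN(I_i)$.

For real $\beta\ge\beta_0/2$, Proposition \ref{prop:path} with $2k$ factors gives $\|N_M(I_i)\|_{L^{2k}}\le Ck^2M$. Now replace the factors $N_M(I_i)$ by $N_{M+1}(I_i)$ one at a time. In each step apply $E|XY|\le(E|X|)^{1/2}(E|X|Y^2)^{1/2}$, where $X$ is the difference and $Y$ is the product of the other factors. By \eqref{L1} and H\"older's inequality,
\begin{equation}\label{incr}
|a_{M+1}(\beta)-a_M(\beta)|\le(Ck^2M)^ke^{-M/2}.
\end{equation}

Next let $\beta$ be complex with $\Re\beta\ge\beta_0$. Consider the disk with center $b=2|\beta|^2/\beta_0$ and radius $b-\beta_0/2$. Its points have real part at least $\beta_0/2$ and ratio $q\le2|\beta|/\beta_0$. Moreover $|\beta-b|\le b-\frac34\beta_0$. Apply Lemma \ref{lem:two} with $\alpha=\beta_0^2/(16|\beta|^2)$, using Proposition \ref{prop:path} in the disk and \eqref{incr} on its diameter. We get
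\[
|a_{M+1}(\beta)-a_M(\beta)|\le(C|\beta|^4k^2M)^ke^{-\alpha M/2}.
\]
Hence $a_M$ converges locally uniformly on $\Cp$. By the identity theorem its limit is $\int\prod_iN(I_i)\,dP_{\beta,n}$. Summing over $M$ gives
\[
\Big|\int\prod_{i=1}^kN(I_i)\,dP_{\beta,n}\Big|\le(C|\beta|^4k^2)^k\,k!\,(C/\alpha)^{k+1}\le(Ck)^{3k}|\beta|^{6k+2}.
\]

Finally, the number of $k$-tuples of distinct points in $I_1\times\dots\times I_k$ is
\begin{equation}\label{mobius}
\sum_{\pi}\prod_{D\in\pi}(-1)^{|D|-1}(|D|-1)!\;N\Big(\bigcap_{i\in D}I_i\Big),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. The absolute values of the coefficients add up to $k!$, and the claim follows.
\end{proof}

\section{Density bounds}\label{s:dens}

Bounds on the masses of boxes do not control the total variation of a complex measure. In this section we upgrade them to pointwise bounds.

Let $I=(-L,L)$. On sets of $k$ points, $P^I_{\beta,n}$ has a symmetric density $j_{k,n}(\beta;x)/k!$ on $I^k$. These Janossy densities vanish for $k>n$, and they satisfy
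\begin{equation}\label{janossy}
\begin{aligned}
j_{k,n}(\beta;x)&=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{I^m}\rho_{k+m,n}(\beta;x,y)\,dy,\\
\rho_{k,n}(\beta;x)&=\sum_{m\ge0}\frac1{m!}\int_{I^m}j_{k+m,n}(\beta;x,y)\,dy.
\end{aligned}
\end{equation}
For $1\le k\le n$, formula \eqref{cbe} gives
\begin{equation}\label{gibbs}
j_{k,n}(\beta;x)=\Phi(\beta;x)\prod_{i<j}\Big|2n\sin\frac{x_i-x_j}{2n}\Big|^\beta,
\end{equation}
where, with $O=(L/n,2\pi-L/n)^{n-k}$,
\[
\Phi(\beta;x)=\frac{n!\;n^{-\beta k(k-1)/2}}{(n-k)!\,(2\pi n)^k}\,\frac{Z_{\beta,n-k}}{Z_{\beta,n}}\int_O\prod_{i=1}^k\prod_{l=1}^{n-k}\Big(2\sin\frac{\theta_l-x_i/n}2\Big)^\beta P_{\beta,n-k}(d\theta).
\]
The sines have positive real part if $|\Re x_i|<L$ for all $i$. So $\Phi$ is jointly holomorphic for such $x$ and $\beta\in\Cp$.

We write $e_k$ for a bound of the form $C\exp(-ck^2\log k)$, again with constants that may change. Such a bound absorbs factors $C^{k^2}$ and $(Ck)^{Ck}$, and keeps its form when raised to a fixed positive power.

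\subsection{Real $\beta$}

A related bound on the correlation functions appears in \cite{AN}.

\begin{lemma}\label{lem:real}
Let $\beta$ range over a compact subset of $(0,\infty)$. Then $|\Phi(\beta;x)|\le e_k$ for complex $x$ with all $|x_i|<L$, and $\rho_{k,n}(\beta;x)\le e_k$ for $x\in I^k$.
\end{lemma}

\begin{proof}
Let $p(z)=\prod_l(1-ze^{-i\theta_l})$. Then
\[
\prod_l\Big|2\sin\frac{\theta_l-x_i/n}2\Big|\le e^{L/2}|p(z_i)|,\qquad z_i=e^{(i\Re x_i-|\Im x_i|)/n}.
\]
Extend the integral from $O$ to all angles. By rotation invariance and subharmonicity, $E|p(z)|^{k\beta}\le E|p(1)|^{k\beta}$ for $|z|\le1$. So by H\"older's inequality the integral is at most $C^kE|p(1)|^{k\beta}$.

Write $G_j=\Gamma(1+\beta j/2)$. The Morris integral \citep[Chapter 4]{ForBook} gives
\[
E|p(1)|^{k\beta}=\prod_{j=0}^{n-k-1}\frac{G_jG_{j+2k}}{G_{j+k}^2}.
\]
The product telescopes, and we obtain
\[
\frac{Z_{\beta,n-k}}{Z_{\beta,n}}E|p(1)|^{k\beta}=G_1^k\prod_{j=0}^{k-1}\frac{G_j}{G_{j+k}}\prod_{j=1}^{k-1}\frac{G_{n+j}}{G_{n-k+j}}\le\Big(\frac{G_1}{G_k}\Big)^k(1+\beta n)^{\beta k(k-1)/2}.
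\]
Here we used $G_{j+k}\ge G_jG_k$ and $\Gamma(y+t)\le(y+t)^t\Gamma(y)$. The power of $n$ cancels against the one in $\Phi$, and $G_k^{-k}\le e_k$ by Stirling's formula. This proves the first bound.

The function $\rho_{k,n}$ is given by the same formula as $j_{k,n}$, with absolute values on the sines and with the integral over all angles. The product in \eqref{gibbs} is at most $C^{k^2}$, so the second bound follows.
\end{proof}

\subsection{Complex $\beta$}

\begin{lemma}\label{lem:box}
Let $\beta$ range over a compact subset of $\Cp$. If $f_1,\dots,f_k$ are absolutely continuous on $[-L,L]$ and vanish at $-L$, then
\[
\Big|\int_{I^k}j_{k,n}(\beta;x)\prod_{i=1}^kf_i(x_i)\,dx\Big|\le e_k\prod_{i=1}^k\|f_i'\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Choose an admissible disk containing the compact set. Consider the integral of $\rho_{k,n}$ over a product of subintervals of $I$. It is bounded by $(Ck)^{4k}$ in the disk by Proposition \ref{prop:mom}, and by $e_k$ on the diameter by Lemma \ref{lem:real}. By Lemma \ref{lem:two} it is bounded by $e_k$ on the compact set. By \eqref{janossy} the same holds for $j_{k,n}$. Now write $f_i=\int_If_i'(t)\mathbf 1_{(t,L)}\,dt$.
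\end{proof}

The densities are singular on the diagonals and at the ends of $I$. We move the ends to infinity by the substitution $x_i=L\tanh u_i$. Then \eqref{gibbs} becomes
\begin{equation}\label{Psi}
j_{k,n}(\beta;x)\,dx=\Psi_{k,n}(\beta;u)\prod_{i<j}|\tanh(u_i-u_j)|^\beta\,du,
\end{equation}
where
\begin{align*}
\Psi_{k,n}(\beta;u)&=\Phi(\beta;x)\prod_iL\sech^2u_i\prod_{i<j}K_{ij}^\beta,\\
K_{ij}&=L\,(1-\tanh u_i\tanh u_j)\,\frac{\sin((x_i-x_j)/2n)}{(x_i-x_j)/2n}.
\end{align*}
Let $\Omega_r=\{u\in\mathbb C^k:|\Im u_i|\le r\text{ for all }i\}$, and write $|v|_1=\sum_i|v_i|$. On $\Omega_{\pi/8}$ we have
\[
|x_i|<L,\qquad|\tanh(u_i-u_j)|\le1,\qquad0<|K_{ij}|\le4L.
\]
Thus $\Psi_{k,n}$ is holomorphic there. For real $\beta$ in a compact set, Lemma \ref{lem:real} gives
\begin{equation}\label{Psireal}
|\Psi_{k,n}(\beta;u)|\le e_k\,e^{-2|\Re u|_1},\qquad u\in\Omega_{\pi/8}.
\end{equation}
We now transfer this bound to complex $\beta$. The argument is in the spirit of the theory of separately analytic functions \citep{Siciak}.

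\begin{proposition}\label{prop:point}
Let $\beta$ range over a compact subset of $\Cp$. There are $\alpha,r>0$, independent of $k$ and $n$, so that
\[
|\Psi_{k,n}(\beta;u)|\le e_k\,e^{-2\alpha|\Re u|_1},\qquad u\in\Omega_r.
\]
In particular,
\begin{equation}\label{dom}
|j_{k,n}(\beta;x)|\le e_k\prod_{i=1}^k(L^2-x_i^2)^{\alpha-1},\qquad x\in I^k.
\end{equation}
\end{proposition}

\begin{proof}
Choose an admissible disk $D$ containing the compact set, and an integer $m$ with $2m-\Re\beta\ge4$ on $D$. Set
\[
Y(\beta;u)=\Psi_{k,n}(\beta;u)\prod_{i<j}\tanh^{2m}(u_i-u_j).
\]
For $v,\xi\in\R^k$ consider the windowed Fourier transform
\[
\hat Y(\beta;v,\xi)=\int_{\R^k}Y(\beta;u)\,e^{-\sum_j(u_j-v_j)^2}e^{-i\xi\cdot u}\,du.
\]
It is holomorphic in $\beta\in D$. For real $\beta$ we shift each contour by $\pm i\pi/8$, and \eqref{Psireal} gives
\begin{equation}\label{Yreal}
|\hat Y(\beta;v,\xi)|\le e_k\,e^{-\frac\pi8|\xi|_1-2|v|_1}.
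\end{equation}

For general $\beta\in D$ we use \eqref{Psi} in the form
\[
Y\,du=\prod_{i<j}|\tanh(u_i-u_j)|^{2m-\beta}\,j_{k,n}\,dx.
\]
The function $|\tanh y|^{2m-\beta}-1$ and its first four derivatives are integrable, uniformly in $\beta\in D$. Hence $|\tanh y|^{2m-\beta}=\int e^{i\eta y}\varpi_\beta(d\eta)$ for a complex measure with $\int(1+|\eta|)^2d|\varpi_\beta|\le C$.

Insert this formula for each pair $i<j$, with integration variable $\eta_{ij}=-\eta_{ji}$. Then $j_{k,n}$ is integrated against a product of functions of the form $e^{-(u_j-v_j)^2-i\xi'_ju_j}$, where $\xi_j'=\xi_j-\sum_{l\ne j}\eta_{jl}$. The total variation of such a function is at most $2(1+|\xi_j'|)$, and it is the same in the coordinates $u_j$ and $x_j$. Since
\[
\prod_j(1+|\xi'_j|)\le\prod_j(1+|\xi_j|)\prod_{i<j}(1+|\eta_{ij}|)^2,
\]
Lemma \ref{lem:box} yields
\begin{equation}\label{Ycomplex}
|\hat Y(\beta;v,\xi)|\le e_k\prod_j(1+|\xi_j|),\qquad\beta\in D.
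\end{equation}

By \eqref{Yreal}, \eqref{Ycomplex} and Lemma \ref{lem:two}, there are $\alpha>0$ and $0<r<\pi/24$ so that $|\hat Y|\le e_k\,e^{-3r|\xi|_1-2\alpha|v|_1}$ on the compact set. The Fourier inversion formula therefore extends to $\Omega_{2r}$. Taking $v=\Re u$ in it, we find
\[
|Y(\beta;u)|\le e_k\,e^{-2\alpha|\Re u|_1},\qquad u\in\Omega_{2r}.
\]

It remains to divide by the product of hyperbolic tangents. For $u\in\Omega_r$, the value $\log|\Psi_{k,n}(\beta;u)|$ is at most the average of $\log|\Psi_{k,n}|$ over the torus with center $u$ and all radii $r$. We have $|\tanh w|\ge c\min(1,|w|)$ for $|\Im w|\le\pi/4$. The average of $\log\min(1,|w|)$ over a circle of radius $r$ is bounded below, uniformly in the center. So each pair $i<j$ adds at most a constant to the logarithm, and $e_k$ absorbs the resulting factor $C^{k^2}$.

The bound \eqref{dom} follows from \eqref{Psi} and $e^{-2|u_i|}\le\sech^2u_i=1-x_i^2/L^2$.
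\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:boundary} and \ref{thm:even}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Restriction to a smaller interval does not increase total variation, so we may take $I=(-L,L)$. Fix an admissible disk $D$ and $k\ge1$. By Proposition \ref{prop:point} the functions $\Psi_{k,n}$ form a normal family in the interior of $D\times\Omega_r$.

For real $\beta$ the set $\Lambda_n$ converges in law to $\Sineb$, which almost surely has no point at $\pm L$. So the measures \eqref{Psi} converge weakly to the Janossy measures of $\Sineb$. This determines every subsequential limit of $\Psi_{k,n}$ at real $(\beta,u)$, and hence everywhere. Therefore $\Psi_{k,n}$ converges locally uniformly. Since $D$ was arbitrary, $j_{k,n}$ converges to a limit $j_k$, uniformly on compact subsets of $\Cp\times I^k$.

The right side of \eqref{dom} is integrable, and its integrals are summable in $k$. By dominated convergence,
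\[
\sum_{k\ge1}\frac1{k!}\int_{I^k}\sup_{\beta\in D}|j_{k,n}(\beta;x)-j_k(\beta;x)|\,dx\to0.
\]
The mass of the empty set also converges, because the total mass is one. This proves convergence in total variation. Each $P^I_{\beta,n}$ is a holomorphic measure-valued function of $\beta$, so the limit is holomorphic as well.

The same domination applies to the second formula in \eqref{janossy}. It shows that $\rho_{k,n}$ converges uniformly on compact subsets of $\Cp\times I^k$, and that for real $\beta$ the limit is the correlation function of $\Sineb$. Since $L$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The extensions are $\int F\,dP^I_\beta$ and $\rho_k(\beta;x)$. Being holomorphic, $P^I_\beta$ is locally Lipschitz in total variation. Take a maximal coupling on $I$, and sample the rest of each process from its conditional law.
\end{proof}

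\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By translation invariance we may assume that $I$ is an open interval centered at $0$. The results of Section \ref{s:dens} hold for such an interval of any length, with the same proofs. Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. By \eqref{Psi} and the convergence of $\Psi_{k,n}$, we have $j_k(\beta;x)=|\Delta(x)|^\beta\Phi_k(\beta;x)$, where $\Phi_k$ is continuous on $\Cp\times I^k$ and holomorphic in $\beta$.

Let $p_{k,t}(\beta)$ be the mass that $P_\beta^I$ gives to the $k$-point subsets of $[0,t]$. As $t\to0$ we have, locally uniformly on $\Cp$,
\begin{equation}\label{cluster}
t^{-k-\beta k(k-1)/2}\,p_{k,t}(\beta)\to\frac{\Phi_k(\beta;0)}{k!}\int_{[0,1]^k}|\Delta(x)|^\beta dx.
\end{equation}
We check that the limit is not identically zero. For $\beta=2$ the process is determinantal, and the sine kernel $\mathcal K$ on $I$ is a positive operator of norm less than one. Hence
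\[
\frac{j_k(2;x)}{\det(1-\mathcal K)}=\det\big[\mathcal K(1-\mathcal K)^{-1}(x_i,x_j)\big]\ge\det[\mathcal K(x_i,x_j)].
\]
The last determinant is the Gram determinant of $k$ exponentials on an interval, so its ratio to $\Delta(x)^2$ has a positive limit at $0$. Thus $\Phi_k(2;0)>0$. It follows that outside a countable set of $\beta$ the limit in \eqref{cluster} is nonzero for every $k$.

Suppose that $P^I_\beta$ continues to a neighborhood of a closed disk $D$ centered on the imaginary axis. Then the $p_{k,t}$ are bounded on $D$, uniformly in $k$ and $t$. Fix a small closed disk in the interior of $D$ on which $\Re\beta\ge b>0$. There $|p_{k,t}|\le C_kt^{bk(k-1)/2}$ for small $t$. By the two-constants theorem there is an $\alpha>0$, independent of $k$ and $t$, so that
\[
|p_{k,t}(\beta)|\le C_k\,t^{\alpha bk(k-1)/2}
\]
in a fixed neighborhood of the center of $D$. Choose $\beta$ in this neighborhood, outside the countable set, with $0<\Re\beta<\alpha b$. Comparison with \eqref{cluster} gives $k\ge(\alpha b-\Re\beta)k(k-1)/2$. This is false for large $k$.
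\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Set $g(\tau)=\tau^{-6k-4}\mu(2\tau)$. By Proposition \ref{prop:mom} and Theorem \ref{thm:main}, $|g(\tau)|\le C_{k,b}|\tau|^{-2}$ in each half-plane $\Re\tau\ge b>0$. We now use the classical argument for Newton series \citep{Norlund}. Laplace inversion gives $g(\tau)=\int_0^\infty e^{-\tau t}G(t)\,dt$, with $|G(t)|\le C_{k,b}e^{bt}$ for every $b>0$. Insert the binomial series
\[
e^{-\tau t}=\sum_{r\ge0}\binom{\tau-1}r e^{-t}(e^{-t}-1)^r.
\]
For $b<\min(1,\Re\tau)$ we have
\[
\binom{\tau-1}r=O(r^{-\Re\tau}),\qquad\int_0^\infty e^{(b-1)t}(1-e^{-t})^r\,dt=O(r^{b-1}).
\]
So we may integrate term by term, and the resulting series converges absolutely. The $r$th integral is $\sum_j(-1)^{r-j}\binom rjg(j+1)$. Taking $\tau=\beta/2$ gives \eqref{newton}.
\end{proof}

\section{Dependence on $\beta$ at the soft edge}\label{s:edge}

Let $W=\frac2{\sqrt\beta}B$, where $B$ is a standard Brownian motion. Consider the Riccati diffusion
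\[
dp=(x-\lambda-p^2)\,dx+dW,\qquad p(0)=+\infty,
\]
which restarts at $+\infty$ whenever it blows up to $-\infty$. By Section 3 of \cite{RRV}, $\mathcal N(\lambda)$ is almost surely the total number of blowups. The substitution $p=\cot(\theta/2)$ gives a continuous phase, which solves the Stratonovich equation
\begin{equation}\label{airyphase}
d\theta=\big[1+\cos\theta-(x-\lambda)(1-\cos\theta)\big]dx-(1-\cos\theta)\circ dW.
\end{equation}
Let $\theta_\lambda(x;t)$ be the solution with $\theta_\lambda(0;t)=t$. The number of blowups up to time $x$ is $\lfloor\theta_\lambda(x;0)/2\pi\rfloor$. With $\eps=e^{-M}$ and $\phi$ as in Section \ref{s:path}, put
\[
\mathcal N_M(\lambda)=\frac1\eps\int_0^\eps\phi\big(\theta_\lambda(M;t)\big)\,dt.
\]
The estimates that we need for real $\beta$ are proved in Section \ref{s:appric}.

\begin{lemma}\label{lem:ric}
For $\beta$ in a compact subset of $(0,\infty)$ and $|\lambda|\le L$ we have
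\[
P(\mathcal N(\lambda)\ge k)\le Ce^{-ck^{3/2}},\qquad P(\mathcal N_M(\lambda)\ne\mathcal N(\lambda))\le Ce^{-cM}.
\]
\end{lemma}

The next statement takes the place of Proposition \ref{prop:path}.

\begin{proposition}\label{prop:edge}
For $\lambda_1,\dots,\lambda_k\in[-L,L]$ the function $a_M(\beta)=E\prod_i\mathcal N_M(\lambda_i)$ extends holomorphically to $\Cp$. For $\Re\beta\ge\beta_0>0$ it satisfies $|a_M(\beta)|\le(Ck^2M^4)^k$.
\end{proposition}

\begin{proof}
Let $w$ be a vector field in the real span of $1,\cos\theta,\sin\theta$, possibly depending on time. Its flow consists of lifted M\"obius maps. Over a short time $t$ the flow is a shift composed with some $g_\gamma$, both with parameter $O(\|w\|_\infty t)$. By \eqref{factor}--\eqref{S}, composition with the flow therefore has norm at most $\exp(C\delta\int\|w\|_\infty\,dt)$ on $\cH$.

Take $\delta=1/(kM^2)$. Replace $W$ by the step function that agrees with it at the multiples of $h$, where $1/h$ is an integer. The flow of \eqref{airyphase} becomes an alternating composition of deterministic drifts and of translations of $p$ by independent Gaussians of variance $4h/\beta$. On $\cH^{\otimes k}$ the product of the norms of the drifts is at most $e^{Ck\delta M^2}\le C$.

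The translations act on $\cH^{\otimes k}$ as a strongly continuous group $e^{tX}$ with $\|e^{tX}\|\le e^{\omega|t|}$, where $\omega=Ck\delta$. With $z=2h/\beta$, one averaged translation is
\[
e^{zX^2}=\frac1{\sqrt{4\pi z}}\int_\R e^{-t^2/(4z)}e^{tX}\,dt,
\]
and this is holomorphic in $\beta\in\Cp$. The bound on the group gives $|\Re\langle Xv,v\rangle|\le\omega\|v\|^2$. By polarization, $|\langle Xv',v\rangle+\langle v',Xv\rangle|\le2\omega\|v'\|\|v\|$. Taking $v'=Xv$ for $v$ in the domain of $X^2$, we get
\[
\Re\big(z\langle X^2v,v\rangle\big)\le-\Re z\,\|Xv\|^2+2\omega|z|\,\|Xv\|\|v\|\le\frac{\omega^2|z|^2}{\Re z}\|v\|^2.
\]
Hence $\|e^{zX^2}\|\le\exp(2h\omega^2/\Re\beta)$, and the $M/h$ averaged translations contribute at most $C$ in total. By \eqref{ends}, the discretized version of $a_M$ is bounded by $(C/\delta)^{2k}$, uniformly in $h$.

It remains to let $h\to0$. We can write $p=W+y_2/y_1$, where
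\[
y_1'=Wy_1+y_2,\qquad y_2'=(x-\lambda-W^2)y_1-Wy_2.
\]
So the lifted phase depends continuously on $W$ in the uniform norm. For real $\beta$ the discretized products thus converge almost surely. They are bounded in $L^2$ by the estimate with $2k$ factors, so their means converge too. Vitali's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Fix an admissible disk, and let $\lambda_1,\dots,\lambda_k\in[-L,L]$. On the diameter, Lemma \ref{lem:ric}, Proposition \ref{prop:edge} with $2k$ factors and the Cauchy--Schwarz inequality give
\[
\Big|a_M(\beta)-E\prod_{i=1}^k\mathcal N(\lambda_i)\Big|\le(Ck^2M^4)^ke^{-cM}.
\]
Apply Lemma \ref{lem:two} to $a_{M+1}-a_M$ and sum over $M$. We find that $E\prod_i\mathcal N(\lambda_i)$ extends holomorphically to $\Cp$, with the bound $(Ck)^{Ck}$ on compact sets.

Now let $I_1,\dots,I_r$ be disjoint intervals with endpoints in $[-L,L]\cup\{-\infty\}$, and let $\mathcal N(I_i)$ be the number of eigenvalues in $I_i$. For $\mathbf k\in\ZZ_{\ge0}^r$ with sum $k$, consider the factorial moment
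\[
\mu_{\mathbf k}(\beta)=E\prod_{i=1}^r\mathcal N(I_i)(\mathcal N(I_i)-1)\cdots(\mathcal N(I_i)-k_i+1).
\]
By \eqref{mobius} it also extends with the bound $(Ck)^{Ck}$. For real $\beta$ it is at most $E[\mathcal N(L)^k;\mathcal N(L)\ge k]\le Ce^{-ck^{3/2}}$. By Lemma \ref{lem:two}, a bound of the latter form holds on compact subsets of $\Cp$. Therefore the inclusion-exclusion series
\[
P(\mathcal N(I_i)=k_i\text{ for all }i)=\sum_{\mathbf m\in\ZZ_{\ge0}^r}\mu_{\mathbf k+\mathbf m}(\beta)\prod_{i=1}^r\frac{(-1)^{m_i}}{k_i!\,m_i!}
\]
converges absolutely and locally uniformly on $\Cp$, even after summation over $\mathbf k$. This proves the theorem.
\end{proof}

\section{Appendix}

\subsection{Proof of the spherical transform bound}\label{s:appsph}

\begin{proof}[Proof of Lemma \ref{lem:sph}]
The binomial series gives
\[
\chi_\zeta(\gamma)=(1-|\gamma|^2)^\zeta\sum_{p\ge0}\Big(\frac{(\zeta)_p}{p!}\Big)^2|\gamma|^{2p},
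\]
where $(\zeta)_p$ is the rising factorial. We integrate term by term and use Gauss's summation formula to get
\[
h_s(\zeta)=\frac s{s+\zeta}\,{}_2F_1(\zeta,\zeta;s+\zeta+1;1)=\frac{\Gamma(s+\zeta)\Gamma(s+1-\zeta)}{\Gamma(s)\Gamma(s+1)}.
\]
For $\zeta=0$ this equals one and there is nothing to prove. Otherwise the right side is holomorphic on the closed half-plane $\Re s\ge0$, and it tends to one at infinity. It has no zeros for $\Re s>0$, and it is positive for $s>0$.

Since $\bar\zeta$ is either $\zeta$ or $1-\zeta$, the reflection formula gives, for real $t$,
\[
|h_{it}(\zeta)|^2=h_{it}(\zeta)h_{-it}(\zeta)=\frac{\sinh^2\pi t}{\sinh^2\pi t+\sin^2\pi\zeta}\le1.
\]
Here $\sin^2\pi\zeta>0$ on both parts of $\Sigma\setminus\{0\}$. By the maximum principle, $u(s)=-\log|h_s(\zeta)|$ is a nonnegative harmonic function on the right half-plane.

For $s=\sigma+it$ and real $y$ we have $\sigma^2+(t-y)^2\le2q^2(\sigma^2+y^2)$. So the Poisson representation of $u$ gives $u(s)\ge u(\sigma)/(2q^2)$. By concavity,
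\[
|h_s(\zeta)|^2\le h_\sigma(\zeta)^{1/q^2}\le1-q^{-2}(1-h_\sigma(\zeta)).\qedhere
\]
\end{proof}

\subsection{Riccati diffusion estimates}\label{s:appric}

\begin{proof}[Proof of Lemma \ref{lem:ric}]
We begin with three facts about the diffusion started at time $x\ge0$. They hold uniformly for $|\lambda|\le L+1$.

\smallskip
(a) \emph{If $p(x)\in[0,+\infty]$, then a blowup within time $h$ has probability at most $Ce^{-c/h}$.}

A blowup requires a passage from $0$ to $-1$. The drift is bounded below on $[-1,0]$, so for small $h$ the oscillation of $W$ must be at least $1/2$.

\smallskip
(b) \emph{If $p(x)\in[0,+\infty]$, then a blowup at any later time has probability at most $Ce^{-cx}$.}

Suppose that a passage from $0$ to $-1$ inside $[-1,0]$ begins during $[j,j+1]$, where $j$ is large. The drift is at least $j/2$ during the passage. Divide $[j,j+1]$ into $2j$ equal parts, and let $x'$ be the left end of the part in which the passage begins. Then either $W$ oscillates by $1/2$ on this part, or
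\[
W(t)-W(x')\le-\tfrac14-\tfrac j2(t-x')\qquad\text{for some }t>x'.
\]
Both events have probability at most $Ce^{-cj}$. Now sum over the parts and over $j\ge\lfloor x\rfloor$.

\smallskip
(c) \emph{If $x\ge C$ and $p(x)<0$, then the time until $p$ hits $0$ or blows up has a uniform exponential tail.}

Put $r=\sqrt{x-\lambda}$ and $y=p+r$, so that
\[
dy=\big(y(2r-y)+\tfrac1{2r}\big)dx+dW.
\]
While $p<0$ we have $2r-y\ge(r+|y|)/2$. So the drift of the bounded function $g(y)=-(1+y^2)^{-1/4}$ is at least
\[
\frac{y^2(r+|y|)}{4(1+y^2)^{5/4}}+\frac2\beta g''(y)-\frac1r.
\]
Here $g''$ is bounded and $g''(0)=1/2$. Away from $y=0$ the first term is at least $c\sqrt r$. For large $r$ the drift is therefore at least a positive constant. Hence the expected exit time is uniformly bounded, and (c) follows from the Markov property.

\smallskip
Suppose that $\mathcal N(\lambda)\ge2k$. If the $k$th blowup comes after time $\sqrt k$, then by (b) each of the next $k$ blowups has conditional probability at most $Ce^{-c\sqrt k}$. Otherwise at least $k/2$ of the first $k$ waiting times are at most $2/\sqrt k$. By (a) this has probability at most $2^k(Ce^{-c\sqrt k})^{k/2}$ for large $k$. This proves the first bound of the lemma.

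For the second bound we may assume that $M$ is large. Let $\mathcal N^-(\lambda)$ be the number of blowups up to time $M$. Applying (c) at time $M/2$ and then (b), we see that a blowup after time $M$ has probability at most $Ce^{-cM}$. Together with the first bound this gives
\begin{equation}\label{late}
E\big(\mathcal N(\lambda)-\mathcal N^-(\lambda)\big)\le Ce^{-cM}.
\end{equation}

Set $h=\sqrt\eps$ and extend $W$ to negative times. Let $\theta^+$ solve \eqref{airyphase} with $\theta^+(-h)=0$, and let $\mathcal N^+$ be its total number of blowups. Then $\mathcal N^+\ge\mathcal N(\lambda)$ by monotonicity of the flow, and $\mathcal N^+$ has the law of $\mathcal N(\lambda+h)$.

Outside an event of probability $Ce^{-c/h}$, the oscillation of $W$ is at most one on both $[-h,0]$ and $[M,M+h]$. On either interval let $y$ be $p$ minus the increment of $W$ from the left endpoint. Then $y'\le-y^2/2$ whenever $|y|\ge\eps^{-1/4}$. On the first interval this implies $\theta^+(0)\ge\eps$. On the second it implies that a solution with $p(M)\le-\cot(\eps/2)$ blows up. Since $\lfloor\theta/2\pi\rfloor\le\phi(\theta)\le\lfloor(\theta+\eps)/2\pi\rfloor$, we conclude that outside the exceptional event
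\[
\mathcal N^-(\lambda)\le\mathcal N_M(\lambda)\le\phi(\theta^+(M))\le\mathcal N^+.
\]

It remains to bound $P(\mathcal N^+\ne\mathcal N^-(\lambda))$, which is at most $E\mathcal N(\lambda+h)-E\mathcal N^-(\lambda)$. On $[0,M]$, changing $\lambda$ by $h$ amounts to adding a constant drift to $W$. The Cameron--Martin density of this change is within $Ch\sqrt M$ of one in $L^2$. Hence $E\mathcal N^-(\lambda+h)-E\mathcal N^-(\lambda)\le Ch\sqrt M$. Adding \eqref{late} at $\lambda+h$ completes the proof.
\end{proof}

\end{document}
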